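\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\Id}{\mathrm{Id}}

\title{Gaussian graphical models with quadratic vanishing ideals:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian graphical model consists of the covariance matrices whose inverses have zeros at the non-edges of a graph. Sturmfels and Uhler conjectured, and Misra and Sullivant proved, that its vanishing ideal is generated in degree at most $2$ exactly when every component of the graph is a $1$-clique sum of complete graphs. We give a short, self-contained proof of both implications. One rests on a counting argument for exchanging the tails of shortest paths, and uses no Gr\"obner bases. The other follows by evaluating polynomials at one explicit matrix.
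\end{abstract}

\section{Introduction}

Let $G=([n],E)$ be a simple graph, and let $\cl$ be the space of real symmetric $n\times n$ matrices whose $(i,j)$ entry is zero whenever $i$ and $j$ are distinct and nonadjacent. The \emph{Gaussian graphical model} of $G$ is the set of covariance matrices
\[
\cm_G=\{K^{-1}: K\in\cl \text{ positive definite}\}.
\]
Its \emph{vanishing ideal} $P_G$ consists of the polynomials in $\rr[\Sigma]=\rr[\sigma_{ij}:1\le i\le j\le n]$ that are zero on $\cm_G$. We put $\sigma_{ji}=\sigma_{ij}$. Allowing all invertible $K\in\cl$ gives the same ideal, because the positive definite ones form a nonempty open subset of $\cl$.

The most familiar elements of $P_G$ express conditional independence, and can be read from the graph.

\begin{defn}
A partition $(A,B,C)$ of $[n]$, with empty parts allowed, is \emph{separating} if no edge joins $A$ to $B$.
\begin{itemize}
\item The \emph{conditional independence ideal} $CI_G$ is generated by the minors of size $|C|+1$ of the submatrices $\Sigma_{A\cup C,B\cup C}$, over all separating partitions.
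\item The ideal $Q_G\subseteq CI_G$ is generated by those minors for which $|C|\le1$. These are $2\times2$ minors, together with the variables $\sigma_{ij}$ for $i,j$ in different components of $G$.
\end{itemize}
\end{defn}

\begin{defn}
A connected graph is a \emph{$1$-clique sum of complete graphs}, or a \emph{block graph}, if it is complete, or if it has a separating partition $(A,B,\{c\})$ with $A,B\neq\emptyset$ such that $A\cup\{c\}$ and $B\cup\{c\}$ induce block graphs.
\end{defn}

The subject of this paper is the following theorem, which was Conjecture 4.4 of \cite{SU}.

\begin{thm}[\citealp{MS}]\label{thm:main}
The ideal $P_G$ is generated in degree $\le 2$ if and only if every connected component of $G$ is a block graph. In that case $P_G=CI_G=Q_G$, and this ideal is toric.
\end{thm}

Here \emph{toric} means that the ideal is the kernel of a homomorphism sending each variable to a monomial or to zero. Zero is needed only when $G$ is disconnected.

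\begin{ex}\label{ex:intro}
Let $G$ be the block graph in Figure~\ref{fig:graph}. Deleting the vertex $3$ leaves the components $\{1,2\}$, $\{4\}$, $\{5\}$ and $\{6\}$. The separating partitions $(\{4,5,6\},\{1,2\},\{3\})$ and $(\{4,6\},\{1,2,5\},\{3\})$ contribute, among others, the minors
\[
\sigma_{14}\sigma_{25}-\sigma_{24}\sigma_{15}\qquad\text{and}\qquad \sigma_{24}\sigma_{56}-\sigma_{45}\sigma_{26}.
\]
Each of them takes two paths through $3$ and exchanges their tails.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,every node/.style={circle,fill=blue!20}]
\node (n1) at (-2,1) {1};
\node (n2) at (-2,-1) {2};
\node (n3) at (0,0) {3};
\node (n4) at (2,1.2) {4};
\node (n5) at (2.4,0) {5};
\node (n6) at (2,-1.2) {6};
\foreach \from/\to in {n1/n2,n1/n3,n2/n3,n3/n4,n3/n5,n3/n6}
  \draw (\from) -- (\to);
\end{tikzpicture}
\caption{A block graph.}\label{fig:graph}
\end{figure}

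Quadratic constraints on covariances, known as tetrads, are used to infer graphs from data \citep{SGS}. For models on directed trees, \cite{Sullivant} showed that the vanishing ideal is toric and is generated by tetrads and linear forms. \cite{MS} proved the ``if'' part of Theorem~\ref{thm:main}, and referred to \cite{SU} for the ``only if'' part. \cite{CMMS} built on their theorem to treat symmetrically colored block graphs. \cite{BDM} simplified and extended the latter work, and determined all colored graphs with a binomial vanishing ideal.

Misra and Sullivant relate $P_G$ to a monomial map, the shortest path map, through the path formula of \cite{JW} and a second monomial map. To generate its kernel, they first construct a Gr\"obner basis for graphs with one cut vertex, following \cite{DST}. They then contract a general block graph around each cut vertex, lift the resulting moves, and check that moves at different vertices do not interfere. After this preparation they lengthen the common part of two paths until the paths coincide. A dimension count completes their proof.

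We take from \cite{MS} the shortest path map and the idea of lengthening a common part. Our main observation is that the preparation is unnecessary. Where two paths from the same vertex diverge, the one that enters the less used branch can be redirected along the other by at most two exchanges (Lemma~\ref{lem:exchange}). The count behind this is in the spirit of the switching arguments of \cite{Havel} and \cite{Hakimi} for degree sequences. Apart from linear algebra, the only outside result we use is the inverse function theorem.

In Section~\ref{sec:paths} we identify $P_G$ with the kernel of the shortest path map. In Section~\ref{sec:generators} we show that this kernel is $Q_G$. Section~\ref{sec:converse} treats the remaining graphs and concludes the proof of Theorem~\ref{thm:main}.

\section{Shortest paths in block graphs}\label{sec:paths}

Paths have no repeated vertices and may have length zero. For $i,j$ in the same component, we say that a vertex $c$ \emph{separates} $i$ and $j$ if it lies on every path between them. Thus either $c\in\{i,j\}$, or $i$ and $j$ lie in different components of $G-c$. We begin with three standard facts, and include their proofs.

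\begin{lem}\label{lem:block}
A connected graph is a block graph if and only if any two nonadjacent vertices are separated by a third vertex.
\end{lem}

\begin{proof}
Complete graphs satisfy both conditions. For any other connected graph, either condition provides a separating partition $(A,B,\{c\})$ with $A,B\ne\emptyset$. Let $G_1$ and $G_2$ be the connected graphs induced by $A\cup\{c\}$ and $B\cup\{c\}$. A path between two vertices of $G_t$ stays in $G_t$, since it cannot visit $c$ twice. Also, $c$ separates each vertex of $A$ from each vertex of $B$. So the second condition holds for the graph if and only if it holds for $G_1$ and $G_2$. The lemma follows by induction on the number of vertices.
\end{proof}

\begin{lem}\label{lem:path}
Two vertices $i,j$ of a block graph are joined by a unique shortest path $i\lra j$. Its vertices are exactly those that separate $i$ and $j$.
\end{lem}

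\begin{proof}
Let $i=p_0,\dots,p_\ell=j$ be a shortest path, and let $0<t<\ell$. The vertices $p_{t-1}$ and $p_{t+1}$ are nonadjacent, so a third vertex separates them, and this can only be $p_t$. They therefore lie in different components of $G-p_t$, and so do $i$ and $j$. Hence every path from $i$ to $j$ contains $p_0,\dots,p_\ell$. A shortest one contains nothing else, and visits these vertices in order of distance from $i$. Conversely, a separating vertex lies on $i\lra j$ by definition.
\end{proof}

\begin{prop}\label{prop:markov}
For every graph $G$, every separating partition $(A,B,C)$ and every $\Sigma\in\cm_G$,
\begin{equation}\label{eq:markov}
\Sigma_{A\cup C,B\cup C}=\Sigma_{A\cup C,C}\,(\Sigma_{C,C})^{-1}\,\Sigma_{C,B\cup C}.
\end{equation}
In particular, $Q_G\subseteq CI_G\subseteq P_G$.
\end{prop}

\begin{proof}
Put $K=\Sigma^{-1}$ and $W=A\cup B$. The Schur complement $\Sigma_{W,W}-\Sigma_{W,C}(\Sigma_{C,C})^{-1}\Sigma_{C,W}$ equals $(K_{W,W})^{-1}$. Its $(A,B)$ block is zero because $K_{A,B}=0$. This proves the $(A,B)$ block of \eqref{eq:markov}, and the other blocks are trivial. The right side of \eqref{eq:markov} has rank at most $|C|$.
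\end{proof}

From here to the end of Section~\ref{sec:generators}, every component of $G$ is a block graph.

\begin{defn}
The \emph{shortest path map} is the homomorphism $\psi:\rr[\Sigma]\to\rr[a_i,r_e: i\in[n],\,e\in E]$ with
\[
\psi(\sigma_{ij})=a_ia_j\prod_{e\in i\lra j}r_e
\]
if $i$ and $j$ lie in the same component, and $\psi(\sigma_{ij})=0$ otherwise.
\end{defn}

We can link $\psi$ to the model directly by reading $a_i$ as a standard deviation and $r_e$ as a correlation. That correlations multiply along paths is a classical idea \citep{Wright}.

\begin{prop}\label{prop:kernel}
We have $P_G=\ker\psi$.
\end{prop}

\begin{proof}
Given $\Sigma\in\cm_G$, put $a_i=\sqrt{\sigma_{ii}}$, and put $r_e=\sigma_{ij}/(a_ia_j)$ for each edge $e=\{i,j\}$. By \eqref{eq:markov}, $\sigma_{ij}=0$ when $i$ and $j$ lie in different components. By \eqref{eq:markov} and Lemma~\ref{lem:path}, $\sigma_{ij}=\sigma_{ic}\sigma_{cj}/\sigma_{cc}$ when $c$ is an interior vertex of $i\lra j$. Induction on the length of $i\lra j$ now shows that every entry $\sigma_{ij}$ is the value of $\psi(\sigma_{ij})$ at $(a,r)$. Hence
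\[
f(\Sigma)=\psi(f)(a,r)\qquad\text{for all } f\in\rr[\Sigma].
\]
It remains to show that the points $(a,r)$ obtained in this way fill a nonempty open set, for then $f$ vanishes on $\cm_G$ exactly when $\psi(f)=0$.

Let $\pi$ be the coordinate projection of symmetric matrices onto $\cl$. The map $K\mapsto\pi(K^{-1})$, defined near $\Id$ in $\cl$, fixes $\Id$ and has derivative $H\mapsto -H$ there. By the inverse function theorem, $\pi(\cm_G)$ contains a neighborhood of $\Id$ in $\cl$. So every $(a,r)$ with all $a_i$ close to $1$ and all $r_e$ close to $0$ is obtained.
\end{proof}

\section{Generators of the shortest path ideal}\label{sec:generators}

We view a monomial $u$ with $\psi(u)\ne0$ as a multiset of shortest paths, one for each factor $\sigma_{xy}$. Its image records how often each vertex is an endpoint and how often each edge is used.

\begin{defn}
Let $c$ be a vertex and let $U$ be a union of components of $G-c$. Suppose that $i,x\notin U$ and $k,y\in U\cup\{c\}$. An \emph{exchange} is the replacement
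\[
\sigma_{ik}\sigma_{xy}\ \longrightarrow\ \sigma_{iy}\sigma_{xk}
\]
of two factors of a monomial.
\end{defn}

The difference of the two sides is zero or a $2\times2$ minor for the separating partition $([n]\setminus(U\cup\{c\}),\,U,\,\{c\})$. So an exchange preserves the class of a monomial modulo $Q_G$. Since $Q_G\subseteq P_G=\ker\psi$, it also preserves the image under $\psi$.

Let $B$ be a component of $G-c$. We say that $\sigma_{xy}$ \emph{leaves} $B$ if exactly one of $x,y$ lies in $B$. We will use the following two facts.
\begin{enumerate}[i)]
\item If $x\notin B$ and $y\in B$, then $x\lra y$ is $x\lra c$ followed by $c\lra y$, and exactly one of its edges joins $c$ to $B$.
\item If $\sigma_{xy}$ does not leave $B$, then no edge of $x\lra y$ joins $c$ to $B$.
\end{enumerate}
Indeed, a path can enter or exit $B$ only through $c$, which it visits at most once. This gives i), and gives ii) when $x,y\notin B$. When $x,y\in B$, the path $x\lra y$ avoids $c$ by Lemma~\ref{lem:path}.

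Consequently, the number of factors of $u$ that leave $B$, counted with multiplicity, is the degree of $\psi(u)$ in the variables $r_e$ with $e$ joining $c$ to $B$. In particular, it depends only on $\psi(u)$.

\begin{lem}\label{lem:exchange}
Let $u,v$ be monomials with $\psi(u)=\psi(v)\ne0$. Let $\sigma_{ij}$ divide $u$ and let $\sigma_{ik}$ divide $v$, where $j\ne k$. After at most two exchanges, $u$ and $v$ have factors whose paths start at $i$ and share a longer initial segment than $i\lra j$ and $i\lra k$ do.
\end{lem}

\begin{proof}
Let $i\lra c$ be the longest common initial segment of $i\lra j$ and $i\lra k$. Let $B$ be the component of $G-c$ containing $j$, or $B=\emptyset$ if $j=c$. Define $B'$ in the same way from $k$. Since $c$ separates $i$ from both $j$ and $k$, we have $i\notin B\cup B'$.

Let $w$ and $w'$ be the numbers of factors leaving $B$ and $B'$. They are the same for $u$ as for $v$, so by symmetry we may assume that
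\[
w\ge w'.
\]
Then $j\ne c$, since otherwise $w=0$, while $k\ne c$ and $\sigma_{ik}$ leaves $B'$. Let $e$ be the edge of $i\lra j$ that joins $c$ to $B$. By i) and ii), any shortest path from $i$ that uses $e$ begins with $i\lra c$ followed by $e$. So it suffices to create in $v$ a factor $\sigma_{iy}$ whose path uses $e$.

\emph{Step 1: we arrange that $k\in B\cup\{c\}$.} If this fails, then $\sigma_{ik}$ leaves $B'$ but not $B$. As $w\ge w'$, some other factor $\sigma_{xy}$ of $v$ leaves $B$ but not $B'$. Name its endpoints so that $y\in B$; then $x\notin B\cup B'$. The exchange with $U=B\cup B'$ creates the factor $\sigma_{iy}$, and we rename $y$ as $k$.

\emph{Step 2: we reach the edge $e$.} If $i\lra k$ uses $e$, we are done. Otherwise, as $r_e$ divides $\psi(u)=\psi(v)$, the path of some other factor $\sigma_{xy}$ of $v$ uses $e$. By ii) we may assume that $x\notin B$ and $y\in B$, and by i) the path $c\lra y$ begins with $e$. The exchange with $U=B$ creates the factor $\sigma_{iy}$. Its path is $i\lra c$ followed by $c\lra y$, so it uses $e$.
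\end{proof}

\begin{ex}
For the graph of Example~\ref{ex:intro}, the monomials $u=\sigma_{41}\sigma_{52}\sigma_{56}$ and $v=\sigma_{45}\sigma_{62}\sigma_{51}$ have the same image. Take $i=4$, $j=1$ and $k=5$. Then $c=3$, $B=\{1,2\}$, $B'=\{5\}$, $w=w'=2$ and $e=\{3,1\}$. The only factor of $v$ that uses $e$ is $\sigma_{51}$, but replacing $\sigma_{45}\sigma_{51}$ by $\sigma_{41}\sigma_{55}$ is not an exchange. Step 1 removes this obstruction, and Step 2 then reaches $u$:
\[
v=\underline{\sigma_{45}\sigma_{62}}\,\sigma_{51}\ \longrightarrow\ \underline{\sigma_{42}\sigma_{51}}\,\sigma_{65}\ \longrightarrow\ \sigma_{41}\sigma_{52}\sigma_{65}=u.
\]
\end{ex}

\begin{thm}\label{thm:generators}
If every component of $G$ is a block graph, then $\ker\psi=Q_G$.
\end{thm}

\begin{proof}
We already know that $Q_G\subseteq\ker\psi$. As a vector space, $\ker\psi$ is spanned by the monomials with image zero and the differences $u-v$ of monomials with $\psi(u)=\psi(v)\neq0$. A monomial with image zero is divisible by a variable in $Q_G$. We prove that $u-v\in Q_G$ by induction on the degree of $u$.

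If $u=1$, then $v=1$. Otherwise some $a_i$ divides $\psi(u)=\psi(v)$, so $u$ and $v$ have factors $\sigma_{ij}$ and $\sigma_{ik}$. Apply Lemma~\ref{lem:exchange} for as long as $j\ne k$. The process stops, because a path has at most $n$ vertices. Modulo $Q_G$ we have then replaced $u$ and $v$ by monomials $\sigma_{ij}u'$ and $\sigma_{ij}v'$ with the same nonzero image. Thus $\psi(u')=\psi(v')\ne0$, and $u'-v'\in Q_G$ by induction.
\end{proof}

\section{Other graphs and the proof of the main theorem}\label{sec:converse}

For the remaining graphs, we exhibit a matrix outside the model that no quadric of $P_G$ detects.

\begin{prop}\label{prop:converse}
If some component of $G$ is not a block graph, then $P_G$ is not generated in degree $\le2$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:block}, that component has nonadjacent vertices $p,q$ that no third vertex separates. Let $\Sigma^*$ be the identity matrix with its $(p,q)$ and $(q,p)$ entries changed to $1/2$. The $(p,q)$ cofactor of $\Sigma$ equals $\det(\Sigma)\,(\Sigma^{-1})_{pq}$, so it lies in $P_G$. Its value at $\Sigma^*$ is $-1/2$. It therefore suffices to show that every $f\in P_G$ of degree $\le 2$ vanishes at $\Sigma^*$.

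For each vertex $z\notin\{p,q\}$, choose a path $p=p_0,\dots,p_\ell=q$ avoiding $z$, and put $\rho=2^{-1/\ell}$. Let $\Sigma^{(z)}$ have entry $\rho^{|s-t|}$ in position $(p_s,p_t)$, and agree with $\Id$ elsewhere. The inverse of $(\rho^{|s-t|})_{s,t}$ is $(1-\rho^2)^{-1}$ times the positive definite tridiagonal matrix with diagonal $(1,1+\rho^2,\dots,1+\rho^2,1)$ and neighboring entries $-\rho$. Hence $\Sigma^{(z)}\in\cm_G$. By construction, $\Sigma^{(z)}$ and $\Sigma^*$ have the same principal submatrix on $\{p,q,z\}$.

The model is invariant under $\Sigma\mapsto D\Sigma D$ for positive diagonal matrices $D$. So $P_G$ is homogeneous for the $\mathbb{Z}^n$-grading that counts the occurrences of each index, and we may assume that $f$ is homogeneous for this grading. All its monomials then involve the same set $S$ of at most four indices. There are three cases.
\begin{enumerate}[i)]
\item If $S$ does not contain both $p$ and $q$, then $f(\Sigma^*)=f(\Id)=0$.
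\item If $S\subseteq\{p,q,z\}$ for some $z\notin\{p,q\}$, then $f(\Sigma^*)=f(\Sigma^{(z)})=0$.
\item Otherwise $|S|=4$. Every monomial of $f$ is then a product of two distinct off-diagonal variables, and so vanishes at $\Sigma^*$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If every component of $G$ is a block graph, then Propositions~\ref{prop:markov} and~\ref{prop:kernel} and Theorem~\ref{thm:generators} give
\[
Q_G\subseteq CI_G\subseteq P_G=\ker\psi=Q_G.
\]
So $P_G=CI_G=Q_G$ is toric and is generated in degree $\le2$. The converse is Proposition~\ref{prop:converse}.
\end{proof}

\begin{rem}
The same matrices show that $P_G$ is not toric for the graphs in Proposition~\ref{prop:converse}, which is also a consequence of Theorem 1.1 of \cite{BDM}. A toric ideal is generated by monomials and differences of monomials, so its zero set is closed under entrywise products. The entrywise product of all the $\Sigma^{(z)}$ differs from $\Id$ only in positions $(p,q)$ and $(q,p)$, where it equals $2^{2-n}$. The $(p,q)$ cofactor does not vanish at this matrix.
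\end{rem}

\end{document}
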